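\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{dsfont}
\usepackage{slashed}
\usepackage{mathtools}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\na}{\nabla}
\newcommand{\tna}{\widetilde{\nabla}}
\newcommand{\D}{\slashed{D}}
\newcommand{\pd}{\slashed{\partial}}
\newcommand{\one}{\mathds{1}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\Max}{\mathcal{M}}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\diverg}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\dist}{dist}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
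\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Partial regularity for the sigma model with gravitino]{A Short Proof of Partial Regularity for the Nonlinear Sigma Model with Gravitino}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the regularity theorems of Jost, Wu and Zhu for the nonlinear sigma model with gravitino in higher dimensions. Smoothness of weak solutions with small Morrey norms follows from one decay estimate for the map and the vector spinor together. The frame in which we estimate the map comes from a linear ordinary differential equation, and neither a Coulomb gauge nor compensated compactness is needed. We then deduce partial regularity for stationary solutions under the original integrability assumption on the vector spinor. The argument applies to every smooth gravitino in every dimension, which settles the case those authors left open.
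\end{abstract}

\maketitle

\section{Introduction}

The nonlinear sigma model with gravitino \cite{JKTWZ} is a version, with commuting fields, of the supersymmetric sigma model of quantum field theory. It extends the theories of harmonic and Dirac-harmonic maps \cite{CJLW} by a spinorial partner of the domain metric. Jost, Wu and Zhu \cite{JWZ} took up the model in higher dimensions and proved an $\eps$-regularity theorem and two partial regularity theorems. The purpose of this article is to derive all three directly from linear elliptic theory and the maximal theorem.

We begin with the setting. Let $(M,g)$ be a closed spin manifold of dimension $m\ge2$, with real spinor bundle $S$ and Dirac operator $\pd$. We write $\{e_\al\}$ for a local orthonormal frame and a dot for Clifford multiplication. As in \cite{JKTWZ}, the target $(N,h)$ is a closed Riemannian manifold, which we embed isometrically in $\R^K$. A \emph{gravitino} is a smooth section $\chi=\chi^\al\otimes e_\al$ of $S\otimes TM$, and $Q\chi$ denotes its projection to the kernel of Clifford multiplication. The unknowns are a map $\phi\colon M\to N$ and a \emph{vector spinor} $\psi$, that is, a section of $S\otimes\phi^*TN$. This bundle has the product connection $\tna$ and the Dirac operator $\D=e_\al\cdot\tna_{e_\al}$. The action is the integral over $M$ of
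\[
 \ell=|\dd\phi|^2+\langle\psi,\D\psi\rangle-4\langle(\one\otimes\phi_*)Q\chi,\psi\rangle
 -|Q\chi|^2|\psi|^2-\tfrac16R^N_{ijkl}\langle\psi^i,\psi^k\rangle\langle\psi^j,\psi^l\rangle .
\]
Define a $\phi^*TN$-valued one-form by $V(e_\al)=2\langle(Q\chi)^\al,\psi\rangle_S$. The Euler--Lagrange equations of \cite{JWZ} then read
\begin{equation}\label{eq:EL}
\begin{split}
 \tr_g\na^{\phi^*TN}(\dd\phi-V)&=\tfrac12R^N(\psi,e_\al\cdot\psi)\phi_*e_\al-\tfrac1{12}S\na R(\psi),\\
 \D\psi&=|Q\chi|^2\psi+\tfrac13SR(\psi)+2(\one\otimes\phi_*)Q\chi .
\end{split}
\end{equation}
Here $SR(\psi)$ is a contraction of $R^N$ with three copies of $\psi$, and $S\na R(\psi)$ is a contraction of $\na R^N$ with four copies. The numerical coefficients in $Q$, in $V$ and on the right of \eqref{eq:EL} will play no role.

We regard $\psi$ as a section of $S\otimes\R^K$ that is tangent to $N$ along $\phi$. A \emph{weak solution} is a pair with $\phi\in W^{1,2}(M,N)$ and $\psi\in W^{1,4/3}\cap L^4$ that satisfies \eqref{eq:EL} when tested with the tangential parts of smooth fields. The Morrey norms on an open set $U\subset M$ are
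\[
 \|w\|_{M^{q,2}(U)}=\sup_{x\in U,\ r>0}\Big(r^{2-m}\int_{B_r(x)\cap U}|w|^q\Big)^{1/q}.
\]

\begin{thm}\label{thm:eps}
Let $m\ge2$. There is $\eps_0>0$, depending only on $(M,g)$ and $N$, with the following property. For any gravitino and any open set $U\subset M$, a weak solution of \eqref{eq:EL} with
\begin{equation}\label{eq:small}
 \|\dd\phi\|_{M^{2,2}(U)}+\|\psi\|_{M^{4,2}(U)}\le\eps_0
\end{equation}
is smooth in $U$.
\end{thm}

This is the $\eps$-regularity theorem of \cite{JWZ}, where $\eps_0$ may also depend on $\chi$. Partial regularity concerns \emph{stationary} solutions, those that are critical for variations of the domain as well; see Definition~\ref{def:stat}.

\begin{thm}\label{thm:partial}
Let $m\ge3$, let $\chi$ be any gravitino, and let $(\phi,\psi)$ be a stationary solution of \eqref{eq:EL} with $\tna\psi\in L^p(M)$ for some $p>\frac{2m}3$. Then $(\phi,\psi)$ is smooth outside a closed set $\mathcal S\subset M$ with $\mathcal H^{m-2}(\mathcal S)=0$.
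\end{thm}

In \cite{JWZ} this is proved when the supercurrent vanishes and when $m\le5$, and the general case is left as an open question. The hypothesis on $\tna\psi$ goes back to the work of Wang and Xu \cite{WX} on Dirac-harmonic maps.

The main difficulty lies in Theorem~\ref{thm:eps}. For $\psi=0$ and $\chi=0$ it is the regularity theorem for harmonic maps of H\'elein \cite{Helein}, Evans \cite{Evans} and Bethuel \cite{Bethuel}. The proof in \cite{JWZ} combines an integrability lemma for Dirac systems \cite{JKTWZ} with the $L^p$ theories of Sharp \cite{Sharp} and Moser \cite{Moser}, in the line of Rivi\`ere \cite{Riviere} and Rivi\`ere--Struwe \cite{RS}. For general targets, the proofs known to us first construct a Coulomb gauge and then apply a div--curl estimate, usually through the duality of the Hardy space and BMO. Each step has been simplified. The gauge can be found by minimization \cite{Helein,Schikorra}, and the duality can be avoided once the potential is divergence free or has controlled divergence \cite{Chanillo,CWY,DiFratta}.

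We replace both steps by Lemma~\ref{lem:frame}. We mollify $\phi$ at scale $t$ and parallel transport a frame in the variable $t$. In this frame the connection form is an integral of curvature, and its $L^2$ norm is bounded by an $L^1$ Morrey norm of $\dd\phi$. The critical term can then be estimated by the Cauchy--Schwarz inequality.

The construction is modelled on Tao's caloric gauge for wave maps \cite{Tao}, with mollification in place of the harmonic map heat flow. Estimating Jacobians through an extension to a half-space is also a known device; see \cite{LS}. Our bound on the curvature integral uses Hedberg's splitting argument \cite{Hedberg}. The vector spinor is handled with Adams' potential estimate \cite{Adams}, as in \cite{Wang,JKTWZ}, and we prove the case we need. The route from monotonicity to partial regularity is that of \cite{WX,JWZ}, except that we absorb the supercurrent into a differential inequality.

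Section~\ref{sec:eps} contains the construction of the frame, the decay estimate and the proof of Theorem~\ref{thm:eps}. In Section~\ref{sec:stat} we prove a monotonicity inequality for general gravitinos and obtain Theorem~\ref{thm:partial}. The metric $g$ is arbitrary throughout.

\section{Smoothness of weak solutions with small Morrey norms}\label{sec:eps}

In this section $C$ and $C_1$ denote constants that depend only on $(M,g)$ and $N\subset\R^K$. We first write the equations extrinsically. Extend the orthogonal projections $\Pi(y)\colon\R^K\to T_yN$ to a smooth, compactly supported field of symmetric matrices on $\R^K$, and put
\[
 \Gamma=\Pi\dd\Pi-(\dd\Pi)\Pi,\qquad \Omega=\phi^*\Gamma .
\]
These one-forms take values in $\mathfrak{so}(K)$, and $|\Omega|\le C|\dd\phi|$. This is Rivi\`ere's connection \cite{Riviere}, in the form given in \cite{AS}. Along $N$ we have $\Pi(\dd\Pi)\Pi=0$. For $X,Y\in T_yN$ it follows that $\Gamma(X)Y=-\dd\Pi(X)Y=-\mathrm{II}(X,Y)$, where $\mathrm{II}$ is the second fundamental form. Hence $\na^{\phi^*TN}=\dd+\Omega$ on tangent fields.

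Let $f$ be the right side of the first equation in \eqref{eq:EL}. Testing that equation with $\Pi(\phi)\xi$ for smooth $\xi\colon M\to\R^K$, and using the symmetry of $\mathrm{II}$ for the second identity, we get
\begin{equation}\label{eq:map}
 \diverg(\dd\phi-V)+\Omega\cdot(\dd\phi-V)=f,\qquad \Omega\wedge\dd\phi=0
\end{equation}
in distributions. A dot between one-forms means contraction with $g$. If $G$ is any smooth, locally defined map into $\SO(K)$ and $A=\dd G-G\Omega$, the product rule turns \eqref{eq:map} into
\begin{equation}\label{eq:gauged}
 (\dd+\dd^*)(G\dd\phi)=F+\dd^*(GV),\qquad F=A\wedge\dd\phi-A\cdot(\dd\phi-V)-Gf .
\end{equation}

Let $\eps\in(0,1)$ be a parameter, to be fixed later, and set
\[
 \sigma=|\psi|+\eps^{-1}\|\chi\|_{L^\infty},\qquad a=|\dd\phi|+\sigma^2 .
\]
Since $|\chi|\le\eps\sigma$ and $\D\psi=\pd\psi+e_\al\cdot\Omega(e_\al)\psi$, we have
\begin{equation}\label{eq:bounds}
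 |V|\le C\eps\sigma^2,\qquad |f|\le Ca\sigma^2,\qquad |F|\le Ca\,(|A|+\sigma^2),\qquad |\pd\psi|\le Ca\sigma .
\end{equation}

We work in normal coordinates about a point $x_0\in M$, on a ball of radius at most one where $g$ is within a factor two of the Euclidean metric. Balls in this section are coordinate balls in this chart, and $sB$ is the ball concentric with $B$ whose radius is $s$ times as large. Using Lebesgue measure, we write
\[
 [w]_{q,B}=\Big(\frac1{|B|}\int_B|w|^q\Big)^{1/q},\qquad \Max w(x)=\sup_{t>0}\,[w]_{1,B_t(x)},
\]
\[
 Iw(x)=\int_0^\infty[w]_{1,B_t(x)}\dd t=c_m\int_{\R^m}\frac{|w(y)|}{|x-y|^{m-1}}\dd y .
\]
The maximal theorem says that $\Max$ is bounded on $L^q(\R^m)$ for $q>1$. We shall use it twice, each time with the identity
\begin{equation}\label{eq:min}
 \int_0^\infty\min\{b,\,c\,t^{-s}\}\dd t=\frac{s}{s-1}\,b^{1-1/s}c^{1/s}\qquad(b,c\ge0,\ s>1),
\end{equation}
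obtained by splitting the integral where the two terms agree.

The following lemma is the key step. It requires no equation and no smallness.

\begin{lemma}\label{lem:frame}
Let $B$ be a ball of radius $r$, let $\phi\in W^{1,2}(2B,N)$ and let $\Lambda>0$. Suppose that $t[\dd\phi]_{1,B_t(x)}\le\Lambda$ for all $x\in B$ and $0<t\le r$. Then there is a smooth map $G\colon\overline B\to\SO(K)$ with
\[
 [\dd G-G\Omega]_{2,B}\le C\Lambda\big(r^{-1}+[\dd\phi]_{2,2B}\big).
\]
\end{lemma}

\begin{proof}
Fix a standard mollifier $j\in C_c^\infty(B_1(0))$ and put $\Phi(x,t)=\int\phi(x+ty)j(y)\dd y$. This is a smooth map $\overline B\times(0,r]\to\R^K$; it need not stay near $N$. With $\mu=\Max(\one_{2B}\dd\phi)$, differentiation under the integral gives
\begin{equation}\label{eq:moll}
 |\na_{x,t}\Phi(x,t)|\le C[\dd\phi]_{1,B_t(x)}\le C\min\{\mu(x),\Lambda/t\}.
\end{equation}
Write $\Phi^*\Gamma=\omega_0\dd t+\omega_\al\dd x^\al$ and solve the linear equation
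\[
 \p_tG=G\omega_0,\qquad G(x,r)=\one .
\]
The solution is smooth on $\overline B\times(0,r]$, and it lies in $\SO(K)$ because $\omega_0$ is antisymmetric. For $A_\al=\p_\al G-G\omega_\al$ we compute
\begin{align*}
 \p_t(A_\al G^{-1})&=G\,(\p_\al\omega_0-\p_t\omega_\al+\omega_\al\omega_0-\omega_0\omega_\al)\,G^{-1}\\
 &=G\,(\dd\Gamma+\Gamma\wedge\Gamma)_\Phi(\p_\al\Phi,\p_t\Phi)\,G^{-1}.
\end{align*}
The curvature $\dd\Gamma+\Gamma\wedge\Gamma$ is bounded on $\R^K$, and $|A_\al(x,r)|=|\omega_\al(x,r)|\le C\Lambda/r$. Thus \eqref{eq:moll} and \eqref{eq:min} give, for every $t\in(0,r]$,
\[
 |A_\al(x,t)|\le \frac{C\Lambda}r+C\int_0^\infty\min\{\mu(x)^2,\Lambda^2\tau^{-2}\}\dd\tau
 \le C\Lambda\big(r^{-1}+\mu(x)\big).
\]
By the maximal theorem, $[\mu]_{2,B}\le C[\dd\phi]_{2,2B}$. As $t\to0$ we have $\Phi(\cdot,t)\to\phi$ in $W^{1,2}(B)$ and almost everywhere, so $\omega_\al(\cdot,t)\to\Omega_\al$ in $L^2(B)$. Choose $t>0$ with $[\omega_\al(\cdot,t)-\Omega_\al]_{2,B}\le\Lambda/r$ for all $\al$. Then $G(\cdot,t)$ has the required property.
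\end{proof}

Both $G\dd\phi$ and $\psi$ solve first order elliptic systems, so one linear estimate serves for both. Let $D$ be either $\dd+\dd^*$ or $\pd$. As an elliptic operator on a closed manifold, $D$ has a parametrix: a pseudodifferential operator $E$ of order $-1$ such that $ED-\one$ has a smooth kernel \cite[Chapter~III, \S4]{LM}. An operator of order $-1$ has an integral kernel bounded by $C\dist(x,y)^{1-m}$, and an operator of order zero is bounded on $L^q$ for $1<q<\infty$ \cite[Chapter~VI, \S\S4--5]{Stein}. We localize these facts.

\begin{lemma}\label{lem:linear}
Let $w,F\in L^1(B)$ and $H\in L^2(B)$ satisfy $Dw=F+\dd^*H$ in a ball $B$, the last term being absent if $D=\pd$. Then
\[
 |w|\le C\big([w]_{1,B}+I(\one_BF)+\widetilde H\big)\qquad\text{a.e. in }\tfrac12B,
\]
where the function $\widetilde H$ satisfies $[\widetilde H]_{q,B}\le C(q)[H]_{q,B}$ for $2\le q<\infty$.
\end{lemma}

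\begin{proof}
Let $r$ be the radius of $B$. Take a cutoff function $\eta\in C_c^\infty(B)$ with $\eta=1$ on $\frac34B$ and $|\dd\eta|\le C/r$. Then $D(\eta w)=\eta F+\dd^*(\eta H)+b$, where $b$ vanishes outside $B\setminus\frac34B$ and $|b|\le C(|w|+|H|)/r$. Hence
\[
 \eta w=E(\eta F)+E\dd^*(\eta H)+Eb+(\one-ED)(\eta w).
\]
On $\frac12B$ the kernel bounds control the first term by $CI(\one_BF)$ and the last two by $C([w]_{1,B}+[H]_{1,B})$. Since $E\dd^*$ has order zero, we may take $\widetilde H=|E\dd^*(\eta H)|+[H]_{1,B}$.
\end{proof}

The quantity that will decay is
\[
 \Lambda(B)=\sup_{B'\subset B}\lambda(B'),\qquad
 \lambda(B_t(y))=t\,\big([\dd\phi]_{1,B_t(y)}+[\sigma^2]_{2,B_t(y)}\big),
\]
where the supremum is over balls.

\begin{prop}\label{prop:decay}
Let $(\phi,\psi)$ be a weak solution and let $B$ be a ball such that
\begin{equation}\label{eq:a-small}
 t\,[a]_{2,B_t(y)}\le\eps
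\end{equation}
for all $B_t(y)\subset2B$. Then for $0<\theta\le\frac12$,
\[
 \lambda(\theta B)\le C_1\theta\,(1+\eps\theta^{-m})\,\Lambda(2B).
\]
\end{prop}

\begin{proof}
Let $r$ be the radius of $B$ and let $\Lambda=\Lambda(2B)$. We have $\Lambda\le2\eps$, and we may assume $\Lambda>0$.

\emph{The map.} By \eqref{eq:a-small}, Lemma~\ref{lem:frame} provides $G$ with $[A]_{2,B}\le C\Lambda/r$. From \eqref{eq:bounds} and the Cauchy--Schwarz inequality,
\[
 [F]_{1,B}\le C[a]_{2,B}\big([A]_{2,B}+[\sigma^2]_{2,B}\big)\le C\eps\Lambda/r^2,\qquad [GV]_{2,B}\le C\eps\Lambda/r .
\]
Fubini's theorem gives $[I(\one_BF)]_{1,B}\le Cr[F]_{1,B}$. Apply Lemma~\ref{lem:linear} to \eqref{eq:gauged} and average over $\theta B$. As $|G\dd\phi|=|\dd\phi|$, the result is
\begin{equation}\label{eq:decay-map}
 [\dd\phi]_{1,\theta B}\le C(1+\eps\theta^{-m})\,\Lambda/r .
\end{equation}

\emph{The vector spinor.} Put $k=\one_Ba\sigma$ and $c=\eps\Lambda^{1/2}$. Since $\sigma-|\psi|$ is a nonnegative constant, \eqref{eq:bounds} and Lemma~\ref{lem:linear} give
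\[
 \sigma\le C\big([\sigma]_{1,B}+Ik\big)\le C\big((\Lambda/r)^{1/2}+Ik\big)\qquad\text{a.e. in }\tfrac12B .
\]
By H\"older's inequality, $[a\sigma]_{4/3,B_t(y)}\le c\,t^{-3/2}$ whenever $B_t(y)\subset2B$. For $y\in B$ it follows that $[k]_{1,B_t(y)}\le c\,t^{-3/2}$ for all $t>0$; when $t>r$, use $[k]_{1,B_t(y)}\le(r/t)^m[k]_{1,B}$. So \eqref{eq:min} yields $Ik\le3c^{2/3}(\Max k)^{1/3}$ in $B$, and by the maximal theorem
\[
 [Ik]_{4,B}\le Cc^{2/3}[k]_{4/3,B}^{1/3}\le C\eps(\Lambda/r)^{1/2}.
\]
Therefore
\begin{equation}\label{eq:decay-spinor}
 [\sigma^2]_{2,\theta B}=[\sigma]_{4,\theta B}^2\le C(1+\eps^2\theta^{-m/2})\,\Lambda/r .
\end{equation}
Add \eqref{eq:decay-map} and \eqref{eq:decay-spinor} and multiply by $\theta r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
Fix $\theta\in(0,\frac12]$ with $2C_1\theta\le(\theta/3)^{3/4}$, and set $\eps=\theta^m$. Let $x_0\in U$ and write $B_R=B_R(x_0)$. On small balls near $x_0$, the hypothesis \eqref{eq:small} gives
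\[
 t[a]_{2,B_t(y)}\le C(\eps_0+\eps_0^2)+2t\eps^{-2}\|\chi\|_{L^\infty}^2 .
\]
Choose $\eps_0$ so that the first term is at most $\eps/2$. Then choose $R>0$ so that \eqref{eq:a-small} holds for all balls in $B_{4R}\subset U$. From now on $C'$ denotes constants that may also depend on $R$, on $\chi$ and on the solution.

\emph{Step 1: H\"older continuity.} Let $z\in B_R$ and $s\le R$. Every ball in $B_{\theta s}(z)$ has the form $\theta B$ with $2B\subset B_{3s}(z)$. Proposition~\ref{prop:decay} therefore gives $\Lambda(B_{\theta s}(z))\le(\theta/3)^{3/4}\Lambda(B_{3s}(z))$. By iteration,
\begin{equation}\label{eq:growth}
 [\dd\phi]_{1,B_r(z)}+[\sigma^2]_{2,B_r(z)}\le C'r^{-1/4}\qquad(z\in B_R,\ r\le R).
\end{equation}
By Morrey's Dirichlet growth theorem \cite[Theorem~7.19]{GT}, the bound on $\dd\phi$ implies that $\phi$ is continuous in $B_R$, with oscillation at most $C'r^{3/4}$ on each ball $B_r(z)\subset B_R$.

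\emph{Step 2: higher integrability.} Let $z\in B_{R/2}$ and $r\le R/2$. Take a cutoff function $\eta\in C_c^\infty(B_r(z))$ with $\eta=1$ on $B_{r/2}(z)$ and $|\dd\eta|\le C/r$. By \eqref{eq:map} and \eqref{eq:bounds} we have $|\diverg(\dd\phi-V)|\le Ca^2$. Testing with the bounded function $\eta^2(\phi-\phi(z))$ and using Young's inequality, we find
\[
 \int\eta^2|\dd\phi|^2\le\big(\tfrac12+C'r^{3/4}\big)\int\eta^2|\dd\phi|^2+C'\int_{B_r(z)}\big(r^{-1/2}+\sigma^4\big).
\]
For small $r$ the first term on the right can be absorbed. With \eqref{eq:growth} this shows that $[a^2]_{1,B_t(z)}\le C't^{-1/2}$ for all small $t$, uniformly in $z\in B_{R/2}$. Since $t^{-1/2}$ is integrable at zero and $t^{-m}$ is integrable at infinity, $I(\one_{B_{R/2}}a^2)$ is bounded in $B_{R/2}$.

Now $|\pd\psi|\le Ca^{3/2}\le C(1+a^2)$, so Lemma~\ref{lem:linear} shows that $\psi$, and hence $V$, is bounded in $B_{R/4}$. Next apply the lemma on $B_{R/4}$ to \eqref{eq:gauged} with $G=\one$, for which $|F|\le Ca^2$. We obtain $\dd\phi\in L^q(B_{R/8})$ for all $q<\infty$.

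\emph{Step 3: smoothness.} The equations express $\pd\psi$ as a polynomial in $(\dd\phi,\psi)$, and $\Delta\phi$ as a polynomial in $(\dd\phi,\psi,\na\psi)$, with coefficients smooth in $(x,\phi)$. Suppose that $\dd\phi,\psi\in W^{n,q}_{\mathrm{loc}}(B_{R/8})$ for all $q<\infty$. Interior $L^q$ regularity for $\pd$ gives $\psi\in W^{n+1,q}_{\mathrm{loc}}$ for all $q<\infty$, and then interior $L^q$ regularity for $\Delta$ gives the same for $\dd\phi$. Step~2 starts this induction at $n=0$. So $(\phi,\psi)$ is smooth near $x_0$.
\end{proof}

\section{Partial regularity of stationary solutions for general gravitinos}\label{sec:stat}

From here on balls are geodesic balls and integrals are taken with respect to the Riemannian volume. We recall stationarity from \cite[Section~3]{JWZ}. The energy-momentum tensor $T$ is the symmetric part of the tensor with components
\[
 2\langle\phi_*e_\al,\phi_*e_\be\rangle+\langle\psi,e_\al\cdot\tna_{e_\be}\psi\rangle
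 +\tfrac4m\langle e_\nu\cdot e_\al\cdot\chi^\nu\otimes\phi_*e_\be,\psi\rangle-\ell\,g_{\al\be},
\]
and the supercurrent $J=J^\al\otimes e_\al$ is given by
\[
 J^\al=\tfrac2m\big(2\langle\phi_*e_\be,e_\be\cdot e_\al\cdot\psi\rangle_{\phi^*h}+|\psi|^2e_\be\cdot e_\al\cdot\chi^\be\big).
\]
For a vector field $X$, the spinorial Lie derivative $\Lie_X\chi$ is the sum of $\na_X\chi$ and a term bilinear in $\na X$ and $\chi$.

\begin{Def}\label{def:stat}
A weak solution of \eqref{eq:EL} is \emph{stationary} if every smooth vector field $X$ on $M$ satisfies
\[
 \int_M-\tfrac12\langle\Lie_Xg,T\rangle+\langle\Lie_X\chi,J\rangle=0 .
\]
\end{Def}

Let $(\phi,\psi)$ be as in Theorem~\ref{thm:partial}. Since $M$ is compact we may lower $p$ and assume $p<m$, so that $\delta\coloneqq3-\frac{2m}p$ lies in $(0,1)$. Constants may now depend also on $\|\chi\|_{C^1}$, $p$, $\|\psi\|_{L^4}$ and $\|\tna\psi\|_{L^p}$. We use stationarity only through the following inequality, obtained by estimating every term that contains $\psi$ by its size:
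\begin{equation}\label{eq:stat}
\begin{split}
 \Big|\int_M&\big\langle\na X,\,2\phi^*h-|\dd\phi|^2g\big\rangle\Big|\\
 &\le C\int_M\big(|X|+|\na X|\big)\big(|\psi||\dd\phi|+|\psi||\tna\psi|+|\psi|^2+|\psi|^4\big).
\end{split}
\end{equation}
Fix $r_0\in(0,1]$ smaller than the injectivity radius of $M$.

\begin{prop}\label{prop:mono}
For $x\in M$ and $0<2r\le R\le r_0$,
\[
 r^{2-m}\int_{B_r(x)}\big(|\dd\phi|^2+|\psi|^4\big)\le CR^{2-m}\int_{B_R(x)}|\dd\phi|^2+CR^\delta .
\]
\end{prop}

\begin{proof}
As $\Omega$ is antisymmetric, Kato's inequality $\big|\dd|\psi|\big|\le|\tna\psi|$ holds. By the Sobolev embedding, $\psi\in L^q(M)$ with $q=\frac{mp}{m-p}>2m$. We have $\frac mp=\frac{3-\delta}2$ and $\frac mq=\frac{1-\delta}2$, so H\"older's inequality gives
\begin{equation}\label{eq:psi}
 \int_{B_r(x)}\big(|\psi||\tna\psi|+r^{-1}|\psi|^2+|\psi|^4\big)\le Cr^{m-2+\delta}\qquad(0<r\le r_0).
\end{equation}

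Let $\rho=\dist(x,\cdot)$. Fix a smooth nonincreasing function $\eta_0$ that equals $1$ on $[0,\frac12]$ and $0$ on $[1,\infty)$. For $0<r\le r_0$ put
\[
 \eta=\eta_0(\rho/r),\qquad \zeta=-\frac\rho r\,\eta_0'(\rho/r)\ge0,\qquad Y(r)=\int_M\eta|\dd\phi|^2 ,
\]
so that $rY'(r)=\int_M\zeta|\dd\phi|^2$. The smooth field $X=\eta\,\na(\rho^2/2)$ satisfies
\[
 \na X=\eta\,\big(g+O(r^2)\big)-\zeta\dd\rho\otimes\dd\rho,\qquad |X|+|\na X|\le C(\eta+\zeta).
\]
Hence, dropping the term $-2\zeta|\p_\rho\phi|^2\le0$,
\[
 \int_M\big\langle\na X,\,2\phi^*h-|\dd\phi|^2g\big\rangle\le rY'-(m-2)Y+Cr^2Y .
\]
On the right of \eqref{eq:stat} we use \eqref{eq:psi} and
\begin{equation}\label{eq:young}
 |\psi||\dd\phi|\le r|\dd\phi|^2+r^{-1}|\psi|^2 .
\end{equation}
This gives $rY'-(m-2)Y\ge-C_2r(Y+rY')-C_2r^{m-2+\delta}$ for some constant $C_2$. In terms of $\Theta=r^{2-m}Y$, the last inequality reads
\[
 (1+C_2r)\,\Theta'\ge-(m-1)C_2\Theta-C_2r^{\delta-1}.
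\]
The right side is negative, so it is also a lower bound for $\Theta'$. Multiplying that bound by $e^{(m-1)C_2r}$ and integrating, we get $\Theta(2r)\le C\Theta(R)+CR^\delta$ for $2r\le R\le r_0$. Finally,
\[
 \int_{B_r(x)}|\dd\phi|^2\le Y(2r),\qquad Y(R)\le\int_{B_R(x)}|\dd\phi|^2,
\]
and the term $|\psi|^4$ is covered by \eqref{eq:psi}.
\end{proof}

\begin{rmk}
In \cite{JWZ} the factor $\dd\phi$ in the supercurrent is estimated by the total energy, and this causes the restriction to $J=0$ or $m\le5$. Inequality \eqref{eq:young} estimates it by the energy at the current scale, which costs only a bounded integrating factor.
\end{rmk}

\begin{proof}[Proof of Theorem~\ref{thm:partial}]
For any $u\in L^1(M)$, the set of points $x$ with $\limsup_{r\to0}r^{2-m}\int_{B_r(x)}|u|>0$ is $\mathcal H^{m-2}$-null \cite[\S2.4.3]{EG}. Let $\Sigma$ be this set for $u=|\dd\phi|^2$, and let $x_0\notin\Sigma$. For $R\le r_0$, $x\in U\coloneqq B_{R/4}(x_0)$ and $r\le R/2$, Proposition~\ref{prop:mono} gives
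\[
 r^{2-m}\int_{B_r(x)\cap U}\big(|\dd\phi|^2+|\psi|^4\big)\le CR^{2-m}\int_{B_{2R}(x_0)}|\dd\phi|^2+CR^\delta .
\]
The same bound holds for $r>R/2$, because $U\subset B_{R/2}(x)$. The right side tends to zero with $R$. So \eqref{eq:small} holds for small $R$, and by Theorem~\ref{thm:eps} the solution is smooth near $x_0$.

Let $\mathcal S$ be the complement of the largest open set on which $(\phi,\psi)$ is smooth. Then $\mathcal S$ is closed and contained in $\Sigma$, so $\mathcal H^{m-2}(\mathcal S)=0$.
\end{proof}

\end{document}
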